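\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ovl}{\overline}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}

\title[Uniform Bounds on $S$-Integral Roots of Unity]{An Elementary Proof of Uniform Bounds on $S$-Integral Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be a non-zero algebraic number of degree at most $D$ that is not a root of unity. Yap proved that a root of unity which is $S$-integral relative to $\beta$ has degree bounded in terms of $D$ and $S$ alone. We give a short, self-contained proof that uses no potential theory and quotes no equidistribution theorem and no bound for linear forms in logarithms. The argument also yields Yap's polynomial bound outside a few exceptional Galois orbits, with the dependence of that bound on $S$ removed.
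\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statements and Results}
Fix a number field $K$ and a finite set $S$ of its places containing the archimedean ones, and write $\mu_\infty$ for the group of roots of unity. A point $\zeta\in\mu_\infty$ is \emph{$S$-integral relative to} $\beta\in K$ when the closures of $\zeta$ and $\beta$ in $\bb{P}^1_{O_K}$ meet only above $S$. Concretely, this asks that
\begin{equation}\label{eq:integral}
|\beta-\xi|_v\geq1\quad\text{for all $v\notin S$ and all $K$-conjugates $\xi\in\ovl{K}_v$ of $\zeta$.}
\end{equation}
A set of places of $\bb{Q}$ will stand for the set of places of $K$ above it. The subject starts with a finiteness theorem of Baker, Ih and Rumely.

\begin{theorem}[Theorem 2.1, \cite{BIR08}]\label{BIR}
If $\beta\in K^\times\setminus\mu_\infty$, then only finitely many roots of unity are $S$-integral relative to $\beta$.
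\end{theorem}

Yap made this uniform in both $\beta$ and $K$. Write $\deg_K(\zeta)=[K(\zeta):K]$. Our purpose is to give a simpler proof of the following statement, which is the main theorem of \cite{Yap23} and contains Theorem \ref{BIR}.

\begin{theorem}[Theorem 1.2, \cite{Yap23}]\label{Main}
For every $D\geq1$ and every finite set $S$ of places of $\bb{Q}$ containing $\infty$, there is a constant $C(D,S)$ with the following property. Whenever $[K:\bb{Q}]=D$, $\beta\in K^\times\setminus\mu_\infty$, and $\zeta\in\mu_\infty$ is $S$-integral relative to $\beta$, we have $\deg_{\bb{Q}}(\zeta)<C(D,S)$.
\end{theorem}

Apart from basic algebraic number theory and the maximum principle, the proof uses three textbook facts: Hensel's lemma; the consequence of the theorems of Northcott and Kronecker that the Weil height of such a $\beta$ is at least some $h_0(D)>0$; and the estimate $\varphi(n)\gg_\eps n^{1-\eps}$ for Euler's function \cite[Theorem 327]{HW}. Everything else is proved below.

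As in \cite{Yap23}, our constant is exponential in $D$, and becomes polynomial if one orbit is discarded for each finite place. Let $S_{\fin}$ be the set of finite places in $S$.

\begin{theorem}\label{Poly}
There is an absolute constant $c$ with the following property. Let $K$ be a number field, $S$ a finite set of places of $K$ containing the archimedean ones, and $\beta\in K^\times\setminus\mu_\infty$. Then the roots of unity $\zeta$ that are $S$-integral relative to $\beta$ and satisfy $\deg_K(\zeta)>c[K:\bb{Q}]^6$ form at most $|S_{\fin}|$ orbits under $\Gal(\ovl{K}/K)$.
\end{theorem}

This sharpens \cite[Theorem 1.3]{Yap23}, where the threshold is $c|S|^3[K:\bb{Q}]^6$. For Theorem \ref{Poly} only, we also quote Dobrowolski's height bound. The analogues for elliptic curves in \cite{Yap23} are not treated here.

\subsection{Overview of Proofs}
Let $\zeta$ have order $n$ and minimal polynomial $f$ over $K$. As in \cite{BIR08} and \cite{Yap23}, the product formula for $f(\beta)$ writes $h(\beta)\deg f$ as a sum of local terms, and the task is to show that these are small. In \cite{Yap23} this is done by truncating a logarithmic kernel, applying a version of the quantitative equidistribution theorem of Favre--Rivera-Letelier \cite{FRL06} on the Berkovich line, and controlling the nearest conjugate of $\zeta$ by the theorem of Laurent--Mignotte--Nesterenko \cite{LMN95}.

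We work instead with the complementary factor $g$ in
$$X^n-1=f(X)\,g(X).$$
At a finite place, differentiating this identity shows that Hensel's lemma applies as soon as $f(\beta)$ is small. Then $K_v$ contains a root of unity of order $n$, which bounds $n$. At an archimedean place, a lower bound for $|f(\beta)|$ follows from an \emph{upper} bound for $|g(\beta)|$ and a lower bound for $|\beta^n-1|$. An upper bound is insensitive to the zeros of $g$, so there is no singularity to truncate, and orthogonality of characters gives one that does not depend on $K$. The lower bound for $|\beta^n-1|$ comes from a single determinant.

The closest earlier argument is Schinzel's proof of the primitive divisor theorem \cite{Sch74}; see the account of Bilu--Luca \cite[Sections 3 and 4]{BL20}. It has the same global shape, with the cyclotomic polynomial $\Phi_n$ in place of $f$, and it relies on M\"obius inversion and Baker's theorem. It settles the case $f=\Phi_n$, but not the case where $\Phi_n$ factors over $K$ (compare the remarks in \cite[Section 2]{BIR08}). The use of $g$ is what lets us handle an arbitrary factor over a varying field.

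The individual tools are classical. The character sum estimate in Proposition \ref{Arch} is the usual one for Gauss sums over a subgroup, and bounds for a polynomial in terms of the power sums of its roots appear, in sharper form, in Carneiro--Vaaler \cite{CV10}. Proposition \ref{Gelfond} is a known type of estimate, and a reader content to quote one, such as \cite[Section 3.2]{BL20}, can skip Section \ref{sec:distance} and still obtain Theorem \ref{Main}. Our proof of it is a pared-down case of Schneider's method with Laurent's interpolation determinants \cite{Lau94} and Fel'dman's binomial polynomials. The zero estimate uses an elimination device of the kind found in \cite{LMN95}.

\section{Local Estimates for Factors of $X^n-1$}
Throughout, $K$ has degree $D$, and $\beta\in K^\times\setminus\mu_\infty$ has absolute logarithmic Weil height $h=h(\beta)$. Each $|\cdot|_v$ extends a standard absolute value of $\bb{Q}$ and carries the weight $d_v=[K_v:\bb{Q}_v]/D$. The weights above any one place of $\bb{Q}$ add up to $1$.

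Let $\zeta$ be a root of unity of order $n$, let $F$ be its $\Gal(\ovl{K}/K)$-orbit, and put $m=|F|\geq\varphi(n)/D$. Let $G$ be the set of $n$-th roots of unity outside $F$. The polynomials
$$f(X)=\prod_{\xi\in F}(X-\xi),\qquad g(X)=\prod_{\xi\in G}(X-\xi)$$
lie in $O_K[X]$ and satisfy $fg=X^n-1$. Define
$$\Lambda_v=m\log^+|\beta|_v-\log|f(\beta)|_v.$$
Since $f(\beta)\in K^\times$, the product formula gives
\begin{equation}\label{eq:product}
mh=\sum_v d_v\Lambda_v.
\end{equation}

\subsection{The non-archimedean case}

\begin{proposition}\label{NonArch}
Let $v$ be a finite place and $u$ a positive multiple of $n$. If $\Lambda_v>-2\log|u|_v$, then $f$ has a root $\xi\in K_v$ with $|\beta-\xi|_v<|u|_v$.
\end{proposition}

\begin{proof}
If $|\beta|_v>1$ then $\Lambda_v=0$. Hence $|\beta|_v\leq1$, and the hypothesis reads $|f(\beta)|_v<|u|_v^2$. In particular $|\beta^n-1|_v<1$, so $|\beta|_v=1$. In the identity
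$$n\beta^{n-1}=f'(\beta)g(\beta)+f(\beta)g'(\beta),$$
the last term has absolute value less than $|u|_v^2\leq|n|_v$. Therefore $|f'(\beta)|_v\geq|n|_v\geq|u|_v$, and so $|f(\beta)|_v<|f'(\beta)|_v^2$. Hensel's lemma now gives a root $\xi\in K_v$ with $|\beta-\xi|_v\leq|f(\beta)/f'(\beta)|_v<|u|_v$.
\end{proof}

\subsection{The archimedean case}

\begin{proposition}\label{Arch}
Let $v$ be an archimedean place. Put $\gamma=\beta$ if $|\beta|_v\leq1$, and $\gamma=\beta^{-1}$ otherwise. Then
$$\Lambda_v\leq3n^{2/3}-\log|\gamma^n-1|_v.$$
\end{proposition}

\begin{proof}
Inverting both $\beta$ and $\zeta$ leaves $\Lambda_v$ unchanged, so we may assume $|\beta|_v\leq1$. Embed $\ovl{K}$ in $\bb{C}$ compatibly with $v$. Then $\Lambda_v=\log|g(\beta)|-\log|\beta^n-1|$, and we must show that $\log|g(\beta)|\leq3n^{2/3}$.

We have $F=\{\zeta^a:a\in H\}$ for a subgroup $H\subseteq(\bb{Z}/n\bb{Z})^\times$ of order $m$. The power sums $\sigma_k=\sum_{\xi\in F}\xi^k$ thus satisfy $\sigma_{ak}=\sigma_k$ for $a\in H$. For $k\geq1$, orthogonality gives
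$$m|\sigma_k|^2\leq\sum_{j=0}^{n-1}|\sigma_{jk}|^2=n\cdot\#\{(\xi,\eta)\in F^2:\xi^k=\eta^k\}\leq nmk.$$
The power sum $\sigma_k'=\sum_{\xi\in G}\xi^k$ equals $-\sigma_k$ if $n\nmid k$, and $n-m$ if $n\mid k$. In both cases $|\sigma'_k|\leq\sqrt{nk}$.

For $|w|\leq1$ and $0<\rho<1$ we have
$$|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\geq0.$$
Apply this with $w=\beta\ovl{\xi}$ for each $\xi\in G$, and with $\rho=e^{-\tau}$, where $\tau=n^{-1/3}$. Expanding the logarithm as a power series, we get
\begin{align*}
\log|g(\beta)|&\leq\frac{n\tau}{2}+\sum_{\xi\in G}\log|1-\rho\beta\ovl{\xi}|
\leq\frac{n\tau}{2}+\sum_{k\geq1}\frac{\rho^k|\sigma_k'|}{k}\\
&\leq\frac{n\tau}{2}+\sqrt{n}\int_0^\infty\frac{e^{-\tau x}}{\sqrt{x}}\,dx
=\Big(\frac12+\sqrt{\pi}\Big)n^{2/3}\leq 3n^{2/3}.\qedhere
\end{align*}
\end{proof}

\section{Uniform Bounds for $\bb{G}_m$}

\subsection{A lower bound for $|\beta^n-1|$}\label{sec:distance}
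In this subsection we fix an embedding $K\subset\bb{C}$. Let $Q\in\bb{Z}[Y]$, and let $\|Q\|$ be the sum of the absolute values of its coefficients. The triangle inequality at each place gives $h(Q(\beta))\leq\log\|Q\|+h\deg Q$. Since $\log|\alpha|\geq-Dh(\alpha^{-1})=-Dh(\alpha)$ for $\alpha\in K^\times$, we obtain Liouville's inequality
\begin{equation}\label{eq:Liouville}
\log|Q(\beta)|\geq-D\,(\log\|Q\|+h\deg Q)\qquad\text{if }Q(\beta)\neq0.
\end{equation}
We first prove a zero estimate, which will supply a non-zero determinant.

\begin{proposition}\label{Zero}
Let $A,L,R,T$ be positive integers with $L\leq T$ and $AL=RT$. Let $\theta$ be a real number with $t\theta\notin\bb{Z}$ for all integers $0<t<T$. Then no non-zero $P\in\bb{C}[X,Y]$ with $\deg_XP<A$ and $\deg_YP<L$ vanishes at all the points
$$(r+s\theta,\ \beta^s),\qquad0\leq r<R,\quad0\leq s<2T.$$
\end{proposition}

\begin{proof}
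Suppose that $P=\sum_{l\in I}P_l(X)Y^l$ does, where $I$ is non-empty and every $P_l$ is non-zero. Consider
$$W(X)=\det\big(P_l(X+j\theta)\,\beta^{jl}\big)_{0\leq j<|I|,\ l\in I}.$$
Its leading coefficient is the product of those of the $P_l$ times the Vandermonde determinant of the distinct numbers $\beta^l$. Thus $W\neq0$, and $\deg W<AL$. If $X=r+s\theta$ with $0\leq r<R$ and $0\leq s<T$, the matrix annihilates the vector $(\beta^{sl})_{l\in I}$, because $s+j<2T$. This gives $RT=AL$ distinct zeros of $W$, which is too many.
\end{proof}

\begin{proposition}\label{Gelfond}
For every $n\geq1$ we have
$$\log|\beta^n-1|\geq-10^{11}D^3(h+1)(\log6n)^2.$$
\end{proposition}

\begin{proof}
Set
$$L=200D\lceil\log6n\rceil,\quad T=200L,\quad R=DT\lceil h+1\rceil,\quad A=200R,$$
and $N=AL=RT$. As $\log N\leq2\log A\leq A$, these choices ensure that
\begin{equation}\label{eq:parameters}
DA\log6n,\quad D\log N,\quad LR,\quad DLTh\quad\text{are all at most }N/200.
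\end{equation}
Since $N=200^4D^3\lceil\log6n\rceil^2\lceil h+1\rceil$, it is enough to rule out $|\beta^n-1|\leq e^{-2N}$. Assume this inequality. Taking the principal logarithm of $\beta^n$, we can write
$$\beta=e^{2\pi i\theta+\delta},\qquad n\theta\in\bb{Z},\quad0\leq\theta<1,\quad|\delta|\leq2e^{-2N}.$$
If $t\theta\in\bb{Z}$ for some $0<t<T$, then $|\beta^t-1|=|e^{t\delta}-1|<e^{-N}$, whereas \eqref{eq:Liouville} gives $|\beta^t-1|\geq e^{-R}$. So Proposition \ref{Zero} applies.

Form the matrix with $N$ rows indexed by $0\leq k<A$, $0\leq l<L$, with columns indexed by $0\leq r<R$, $0\leq s<2T$, and with entries
$$\binom{nx}{k}\beta^{ls}=\psi_{kl}(x)\,e^{ls\delta},\qquad\text{where } x=r+s\theta,\quad\psi_{kl}(w)=\binom{nw}{k}e^{2\pi ilw}.$$
By Proposition \ref{Zero} the rows are linearly independent. Choose $N$ columns, with parameters $x_j,s_j$ for $1\leq j\leq N$, whose determinant $\Delta$ is non-zero. We bound $\Delta$ from both sides. Note that $0\leq x_j\leq3R$, and that for $|w|\leq9R$,
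\begin{equation}\label{eq:binomial}
\left|\binom{nw}{k}\right|\leq\frac{(2nA)^k}{k!}\leq(2n)^Ae^A\leq(6n)^A,\qquad|e^{2\pi ilw}|\leq e^{57LR}.
\end{equation}

Each $nx_j$ is an integer. Hence $\Delta=Q(\beta)$ for some $Q\in\bb{Z}[Y]$ with $\deg Q\leq2NLT$ and $\|Q\|\leq N^N(6n)^{AN}$. By \eqref{eq:Liouville} and \eqref{eq:parameters},
\begin{equation}\label{eq:lower}
\frac{\log|\Delta|}{N}\geq-D(\log N+A\log6n+2LTh)\geq-\frac{N}{50}.
\end{equation}

For the upper bound, observe that $\Delta=\Psi(1)$ for the entire function
$$\Psi(z)=\det\Big(\psi_{kl}(zx_j)\exp(ls_j\delta z^N)\Big)_{(k,l),\,j}.$$
Every row here has the form
$$\sum_{t=0}^{N-1}c_tz^t\,(x_1^t,\dots,x_N^t)+z^N\mathbf{y}(z),$$
with scalars $c_t$ and a vector $\mathbf{y}$ of entire functions, both depending on the row. When we expand by multilinearity, a term that uses the same $t<N$ in two rows vanishes. So $\Psi$ has a zero of order at least $0+1+\dots+(N-1)$ at the origin, and the maximum principle gives
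$$|\Delta|\leq e^{-N(N-1)/2}\max_{|z|=e}|\Psi(z)|.$$
On $|z|=e$ we have $|zx_j|\leq9R$ and $|ls_j\delta z^N|\leq2Ne^{-N}\leq1$. By \eqref{eq:binomial} and \eqref{eq:parameters}, it follows that
$$\frac{\log|\Delta|}{N}\leq-\frac{N-1}{2}+\log N+A\log6n+57LR+1\leq-\frac{N}{5}.$$
This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Proofs of Theorems \ref{Main} and \ref{Poly}}
Both theorems come from the following alternative, in which $S$ plays no role.

\begin{proposition}\label{Alternative}
Let $u$ be a positive multiple of $n$. At least one of the following holds.
\begin{enumerate}
\item[(a)] For some finite place $v$, the polynomial $f$ has a root $\xi\in K_v$ with $|\beta-\xi|_v<|u|_v$.
\item[(b)] $mh\leq2\log u+3n^{2/3}+10^{11}D^3(h+1)(\log6n)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) fails. By Proposition \ref{NonArch}, the finite places contribute at most $-2\sum_{v\nmid\infty}d_v\log|u|_v=2\log u$ to \eqref{eq:product}. At the archimedean places, whose weights add up to $1$, we use Proposition \ref{Arch} and then Proposition \ref{Gelfond} for $\beta$ or $\beta^{-1}$. These two numbers have the same height, so we obtain (b).
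\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We apply Proposition \ref{Alternative} with $u=n$, and bound $\deg_{\bb{Q}}(\zeta)=\varphi(n)$ in each case.

In case (a) we have $|\beta-\xi|_v<1$, so by \eqref{eq:integral} the place $v$ lies above a prime $p\in S$. Write $n=p^kn'$ with $p\nmid n'$. The field $K_v$ has degree at most $D$ over $\bb{Q}_p$ and contains all $n$-th roots of unity. Those of order dividing $n'$ inject into the multiplicative group of the residue field, so $n'<p^D$. The $p^k$-th cyclotomic polynomial is irreducible over $\bb{Q}_p$, so $\varphi(p^k)\leq D$. Hence $\varphi(n)<Dp^D$.

In case (b) we divide by $h\geq h_0(D)$ and use $m\geq\varphi(n)/D$ to get $\varphi(n)\ll_Dn^{2/3}$. Since $\varphi(n)\gg n^{3/4}$, this bounds $n$ in terms of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Poly}]
We apply Proposition \ref{Alternative} with $u=n\,(D+1)!$. Dobrowolski's theorem \cite{Dob79} gives $h\gg_\eps D^{-1-\eps}$ for every $\eps>0$; we take $\eps=1/100$. Suppose that $m\geq D^6$ and that (b) holds. Then $\varphi(n)\leq mD\leq m^{7/6}$, so $n\ll m^{7/6+\eps}$. Dividing (b) by $h$, we find
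$$m\ll D^{1+\eps}\big(n^{2/3}+D^3(\log6n)^2\big)\ll m^{17/18+2\eps}$$
with absolute implied constants, so $m$ is absolutely bounded. Thus, for a suitable absolute $c\geq1$, every orbit with $m>cD^6$ satisfies (a). If the orbit is $S$-integral relative to $\beta$, then the place $v$ in (a) belongs to $S_{\fin}$ by \eqref{eq:integral}.

The root $\xi$ determines its minimal polynomial $f$, and hence the orbit. So it remains to show that, for each finite place $v$, at most one root of unity $\xi\in K_v$ satisfies $|\beta-\xi|_v<|(D+1)!|_v$. If there were two, their quotient would be a root of unity $\eta\neq1$ in $K_v$ with $|\eta-1|_v<|(D+1)!|_v$. The powers of $\eta$ satisfy the same inequality, so we may assume that $\eta$ has prime order $p$. As $\eta-1$ divides $p$, we get $|p|_v<|(D+1)!|_v\leq1$. This forces $v\mid p$ and $p>D+1$, which is impossible because $p-1=[\bb{Q}_p(\eta):\bb{Q}_p]\leq D$.
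\end{proof}

\begin{thebibliography}{LMN95}

\bibitem[BIR08]{BIR08}
M. Baker, S. Ih and R. Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem[BL20]{BL20}
Yu. Bilu and F. Luca, \emph{Binary polynomial power sums vanishing at roots of unity}, arXiv:2005.05500 (2020).

\bibitem[CV10]{CV10}
E. Carneiro and J. D. Vaaler, \emph{Some extremal functions in Fourier analysis, II}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5803--5843.

\bibitem[Dob79]{Dob79}
E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[FRL06]{FRL06}
C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[HW79]{HW}
G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

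\bibitem[Lau94]{Lau94}
M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

\bibitem[LMN95]{LMN95}
M. Laurent, M. Mignotte and Yu. Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory \textbf{55} (1995), 285--321.

\bibitem[Sch74]{Sch74}
A. Schinzel, \emph{Primitive divisors of the expression $A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math. \textbf{268/269} (1974), 27--33.

\bibitem[Yap23]{Yap23}
J. W. Yap, \emph{Uniform bounds on $S$-integral torsion points for $\bb{G}_m$ and elliptic curves}, arXiv:2302.01562 (2023).

\end{thebibliography}

\end{document}
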